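\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\bDiv}{bDiv}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
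\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}{\overline}

\title{Area measures of nef b-divisors --- An exact monotonicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to nef b-divisors over a compact K\"ahler manifold a positive measure on the space of normalized valuations. In every degree, the loss of mass in the monotonicity theorem equals the integral of the difference of the Lelong numbers against this measure. The atoms at divisorial valuations are Xia's restricted volumes, so his quantitative monotonicity inequality is the divisorial part of an identity. We also solve the Minkowski problem for these measures.
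\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper takes up the questions on loss of mass left open in Xia's work \cite{XiaII}.

\subsection{Motivation}
Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold, $n=\dim X\geq 1$, and \emph{current} means closed positive $(1,1)$-current. By the monotonicity theorem \cite{WN19,DDL18}, the mixed mass of currents can only drop when they become more singular within their cohomology classes. One would like to compute the drop from Lelong numbers.

Xia studies this problem through the nef b-divisor $\bD(T)$ of a current $T$. Let $\bD_1,\ldots,\bD_p$ be nef b-divisors over $X$ and put $\bT=\bD_1\cap\dots\cap\bD_p$. For cohomologous currents with $T\preceq_{\cI}T'$, the main theorem of \cite{XiaII} is the inequality
\begin{equation}\label{eq:xia1}
\bD(T')\cap\bT-\bD(T)\cap\bT\geq\sum_{D/X}\bigl(\nu(T,D)-\nu(T',D)\bigr)\vol_{|D}(\bD_1,\ldots,\bD_p),
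\end{equation}
where $D$ runs over the prime divisors over $X$ and $\vol_{|D}$ is the restricted volume. It is an equality when the $\bD_i$ are Cartier, but not in general. For a big and nef b-divisor $\bD$ over a projective manifold, Xia also proves
\begin{equation}\label{eq:xia2}
\bD(T')\cap\bD^{n-1}-\bD(T)\cap\bD^{n-1}=\lim_{Y\to X}\sum_{D\subseteq Y}\bigl(\nu(T,D)-\nu(T',D)\bigr)\vol_{Y|D}(\bD_Y),
\end{equation}
the limit being taken over all modifications. Tosatti's proof of the transcendental Morse inequality \cite{Tos26} has since removed the projectivity assumption from \eqref{eq:xia2}.

These results give no identity for general nef b-divisors when $p<n-1$. They identify neither the defect in \eqref{eq:xia1} nor the limit in \eqref{eq:xia2}. As reported in \cite{XiaII}, Favre suggested that this limit is an integral against a measure on a suitable skeleton in the Berkovich analytification of $X$. In the toric case Xia recognizes the measure as the area measure of a convex body, and he expects mixed area measures to exist in general. We construct them here.

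\subsection{Main results}
The role of the unit sphere is played by the space $\bS(X)$ of semivaluations $v$ on $X$ that take the value $1$ on the ideal of their center. Every current $T$ has a Lelong number $v(T)\in[0,\infty]$ at each $v$. A prime divisor $D$ over $X$ gives a point $v_D=b_D^{-1}\ord_D$ of $\bS(X)$, where $b_D$ is a positive integer, and $v_D(T)=b_D^{-1}\nu(T,D)$. The definitions are in Sections~\ref{sec:prelim} and~\ref{sec:sphere}.

\begin{maintheorem}\label{thm:A}
Let $\bT$ be a nef b-class of degree $p\leq n-1$ over $X$, for instance a product of $p$ nef b-divisors. There is a unique positive Radon measure $\cS(\bT)$ on $\bS(X)$, with values in b-classes of degree $p+1$, such that all functions $v\mapsto v(T)$ are integrable and
\begin{equation}\label{eq:A}
\bD(T')\cap\bT-\bD(T)\cap\bT=\int_{\bS(X)}\bigl(v(T)-v(T')\bigr)\dd\cS(\bT)(v)
\end{equation}
for any two cohomologous currents $T,T'$. It is carried by valuations.
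\end{maintheorem}

We call $\cS(\bT)$ the \emph{area measure} of $\bT$, and write $\cS(\bD_1,\ldots,\bD_p)$ when $\bT=\bD_1\cap\dots\cap\bD_p$. For $p=n-1$ it is a scalar measure. No bigness is required, and $T,T'$ need not be comparable. The mixed volume of currents is the product of their b-divisors \cite{XiaI}. Changing one current at a time therefore gives, whenever $\{S_i\}=\{T_i\}$ for all $i$,
\begin{multline*}
\vol(S_1,\ldots,S_n)-\vol(T_1,\ldots,T_n)\\
=\sum_{i=1}^n\int\bigl(v(T_i)-v(S_i)\bigr)\dd\cS\bigl(\bD(T_1),\ldots,\bD(T_{i-1}),\bD(S_{i+1}),\ldots,\bD(S_n)\bigr).
\end{multline*}

The link with \eqref{eq:xia1} is the computation of the divisorial atoms.

\begin{maintheorem}\label{thm:B}
For nef b-divisors $\bD_1,\ldots,\bD_p$ with $p\leq n-1$, and any prime divisor $D$ over $X$,
\[
\cS(\bD_1,\ldots,\bD_p)\bigl(\{v_D\}\bigr)=b_D\vol_{|D}(\bD_1,\ldots,\bD_p).
\]
\end{maintheorem}

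The difficulty is that the $\bD_i$ are limits of Cartier b-divisors, and mass from nearby valuations could accumulate at $v_D$ in the limit. We exclude this by the Hodge index theorem and a truncation modelled on the proof of Kato's inequality.

Let $\cS^{\mathrm{nd}}$ be the positive measure left after removing from $\cS(\bD_1,\ldots,\bD_p)$ its atoms at the points $v_D$. If $T\preceq_{\cI}T'$, then $v(T)\geq v(T')$ for every $v$. The two theorems thus give the exact form of \eqref{eq:xia1}.

\begin{corollary}
The left-hand side of \eqref{eq:xia1} minus the right-hand side equals
\[
\int_{\bS(X)}\bigl(v(T)-v(T')\bigr)\dd\cS^{\mathrm{nd}}(v).
\]
In particular, equality holds in \eqref{eq:xia1} if and only if $v(T)=v(T')$ for $\cS^{\mathrm{nd}}$-almost every $v$.
\end{corollary}

In Theorem~\ref{thm:limit} we show that the area measure is a limit of discrete measures on the modifications of $X$. This extends \eqref{eq:xia2} to all degrees and all nef b-divisors, and identifies $\cS(\bD^{n-1})$ with the limit measure in Favre's suggestion.

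Next we determine which measures occur. A K\"ahler manifold may have very few subvarieties, so one cohomology class must be prescribed along with the measure. Put $\|T\|=\int_XT\wedge\omega^{n-1}$.

\begin{maintheorem}\label{thm:C}
Assume $n\geq2$. Let $\gamma\in\HH^{n-1,n-1}(X,\R)$ and let $\mu$ be a positive Radon measure on $\bS(X)$. There is a big and nef b-divisor $\bD$ with
\[
(\bD^{n-1})_X=\gamma,\qquad\cS(\bD^{n-1})=\mu
\]
if and only if the following two conditions hold:
\begin{enumerate}
\item[(M1)] $\int v([E])\dd\mu=\gamma\cap\{E\}$ for every prime divisor $E$ on $X$;
\item[(M2)] there is $c>0$ such that $\int v(T)\dd\mu\leq\gamma\cap\{T\}-c\|T\|$ for every non-divisorial current $T$.
\end{enumerate}
In this case $\bD$ is unique.
\end{maintheorem}

Let $\bS'(X)\subseteq\bS(X)$ be the set of points whose center has codimension at least $2$. On this set, integrability is the only constraint.

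\begin{corollary}\label{cor:free}
Assume $n\geq2$. A positive Radon measure on $\bS'(X)$ is the restriction of $\cS(\bD^{n-1})$ for some big and nef $\bD$ if and only if it integrates $v\mapsto v(T)$ for every current $T$.
\end{corollary}

Consequently an area measure need not be carried by quasi-monomial valuations (Example~\ref{ex:skeleton}), so the skeleta of simple normal crossing pairs do not suffice. In Example~\ref{ex:mixed} we also answer negatively a question of \cite[\S5]{XiaII} on mixed restricted volumes. We do not characterize the mixed area measures, nor those of lower degree.

Measures associated with nef b-divisors were constructed earlier by Boucksom--Favre--Jonsson \cite{BFJ08} over a point, by Botero--Burgos Gil \cite{BB22} in the toroidal case, and by Jonsson--Wu \cite{JW26} at infinity of an affine variety. Each of these lives on one compact space. The first step of Proposition~\ref{prop:riesz} is the usual argument in that setting, as in \cite{BFJ08}.

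For N\'eron--Severi classes on projective varieties, Dang--Favre \cite{DF22} proved that $\bD\mapsto\bD^{n-1}$ is a bijection from big and nef b-divisors onto big basepoint free b-curve classes. They pointed out that the differentiability of the volume was the obstacle in the K\"ahler case. To prove Theorem~\ref{thm:C}, we turn $(\gamma,\mu)$ into a b-class and then follow their variational method and that of Lehmann--Xiao \cite{LX19}, using \cite{Tos26}. Theorems~\ref{thm:A} and~\ref{thm:B} do not use the transcendental Morse inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nef b-classes}
We keep the conventions of \cite{XiaII}. A \emph{modification} $\pi\colon Y\to X$ is a finite composition of blow-ups with smooth centers. The space of \emph{b-classes} of degree $p$ is
\[
\bDiv^p(X)=\varprojlim_Y\HH^{p,p}(Y,\R),
\]
with the topology of componentwise convergence. It does not change when $X$ is replaced by a modification. A b-class of degree $1$ is a \emph{b-divisor}, and one of degree $n$ is a real number.

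A \emph{test class} is the class $\xi$ of a closed weakly positive smooth $(q,q)$-form on a modification $Y$. We identify it with its pull-backs, and write $\bT\cdot\xi=\bT_Y\cap\xi$ for $\bT\in\bDiv^{n-q}(X)$. A class or b-class is \emph{positive}, written $\geq0$, if it is non-negative on test classes. In degree $1$ this means pseudoeffective. For a smooth real $(q,q)$-form $F$ on $X$, the forms $C\omega^q\pm F$ are weakly positive when $C$ is large. Hence test classes span $\HH^{q,q}(X,\R)$, and a positive class killed by $\{\omega\}^q$ is zero. The same holds on every $Y$.

A b-class $\bT$ of degree $p$ is \emph{nef} if each $\bT_Y$ is movable. This means that it lies in the closed convex cone generated by bimeromorphic push-forwards of products of $p$ K\"ahler classes. In degree $1$, movable means modified nef \cite{Bou04}. The product of a pseudoeffective $(1,1)$-class and a movable class is positive \cite[\S2.4]{XiaII}.

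The pull-backs of $\alpha\in\HH^{1,1}(Y,\R)$ form a \emph{Cartier} b-divisor $\ov\alpha$, called \emph{nef Cartier} if $\alpha$ is nef. We abbreviate $\ov{\{\omega\}}$ to $\ov\omega$. For any b-class $\bT$, the product $\ov\alpha\cap\bT$ is defined by the cup product on the modifications dominating $Y$. A current $T$ and a pseudoeffective class $\alpha$ on $X$ define nef b-divisors by
\[
\bD(T)_Y=\{\Reg\pi^*T\}=\pi^*\{T\}-\sum_{D\subseteq Y}\nu(T,D)\{D\},\qquad\bD(\alpha)_Y=\langle\pi^*\alpha\rangle.
\]
Here $\Reg$ is the non-divisorial part in Siu's decomposition and $\langle\cdot\rangle$ is the movable intersection product. A current is \emph{non-divisorial} if $T=\Reg T$. When $\alpha$ is big, $\bD(\alpha)=\bD(T)$ for any $T\in\alpha$ with minimal singularities. We use the same notation for currents and classes on a modification.

The results of Xia that we need are collected in the next statement.

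\begin{theorem}[{\cite{XiaI}, \cite[\S\S3--4]{XiaII}}]\label{thm:xia}
\leavevmode
\begin{enumerate}
\item A nef b-divisor $\bD$ and a nef b-class $\bT$ have a nef product $\bD\cap\bT$, which is the cup product if $\bD$ is nef Cartier. The product $\bD_1\cap\dots\cap\bD_p\cap\bT$ is symmetric in the $\bD_i$. It is additive, positively homogeneous and increasing in each variable, and jointly continuous along decreasing nets.
\item Every nef b-divisor $\bD$ is the limit of a decreasing sequence of nef Cartier b-divisors. For $\epsilon>0$ we have $\bD+\epsilon\ov\omega=\bD(T)$ for some non-divisorial K\"ahler current $T$.
\item $(\bD(\alpha_1)\cap\dots\cap\bD(\alpha_p))_X=\langle\alpha_1\cdots\alpha_p\rangle$ for pseudoeffective classes $\alpha_i$ on $X$.
\item A modified nef class $\beta$ on a modification $\pi\colon Y\to X$ satisfies $\beta\leq\pi^*\pi_*\beta$.
\item The restricted volume $\vol_{|D}(\bD_1,\ldots,\bD_p)\in\bDiv^{p+1}(X)$, with components $\vol_{Y|D}$, is unchanged when $X$ is replaced by a modification. It is additive and positively homogeneous in each variable. If $D\subseteq X$ and the $\alpha_i$ are nef classes on $X$, then
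\[
\vol_{X|D}(\ov{\alpha_1},\ldots,\ov{\alpha_p})=\alpha_1\cap\dots\cap\alpha_p\cap\{D\}.
\]
If $D\subseteq X$, then $\vol_{X|D}$ is jointly continuous along decreasing nets of nef b-divisors whose components on $X$ are constant.
\end{enumerate}
\end{theorem}

A nef b-divisor $\bD$ is \emph{big} if $\bD^n>0$. For every nef $\bD$, the net $(\bD(\bD_Y))_Y$ is decreasing by (4). It converges to $\bD$, because $\bD(\bD_Y)_Y=\bD_Y$.

\subsection{Divisors as functions}
\emph{Ideal} will mean non-zero coherent ideal sheaf on $X$. A $\Q$-divisor $G$ on a modification defines a function $D\mapsto\ord_DG$ on the prime divisors over $X$. Let $\Car(X)$ be the $\Q$-vector space of these functions, ordered pointwise. We identify $G$ with its function $f$ and write $\{f\}=\ov{\{G\}}$. By principalization, each ideal $\fa$ gives an element $f_\fa\colon D\mapsto\ord_D\fa$ of $\Car(X)$.

\begin{lemma}\label{lem:car}
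Let $f,g\in\Car(X)$.
\begin{enumerate}
\item We can write $f=m^{-1}(f_\fa-f_\fb)$ with ideals $\fa,\fb$ and an integer $m>0$. Moreover $\min(f,g)\in\Car(X)$.
\item If $\min(f,g)=0$, then $\{f\}\cap\{g\}=0$.
\item If $\bA-\{f\}$ and $\bA-\{g\}$ are nef Cartier for a b-divisor $\bA$, then so is $\bA-\{\min(f,g)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For the first claim we may assume that $f$ is an effective integral divisor $G$ on $\pi\colon Y\to X$. Take an effective exceptional divisor $A$ such that $-A$ is $\pi$-ample. For large $k$, the sheaves $\cO_Y(-G-kA)$ and $\cO_Y(-kA)$ are $\pi$-generated, and we let $\fa,\fb$ be their direct images. The second claim follows from
\begin{equation}\label{eq:min}
\min(f_\fa-f_\fb,f_\fc-f_\fd)=f_{\fa\fd+\fb\fc}-f_{\fb\fd}.
\end{equation}

(2) Realize $f,g$ as effective divisors on some $Y$. Their supports are disjoint, since both functions would be positive at the exceptional divisor of the blow-up of a common point.

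(3) On a suitable $Y$, the b-divisor $\bA-\{\min(f,g)\}$ is determined by a class $\beta$ such that $\beta-\{G_1\}$ and $\beta-\{G_2\}$ are nef, where $G_1=f-\min(f,g)$ and $G_2=g-\min(f,g)$. These divisors are effective and, as in (2), have disjoint supports. For any K\"ahler class $\kappa$ on $Y$, the class $\beta+\kappa$ contains currents $\omega_i+[G_i]$ with $\omega_i$ K\"ahler forms, $i=1,2$. A regularized maximum of their potentials gives a K\"ahler form in $\beta+\kappa$. So $\beta$ is nef.
\end{proof}

\subsection{The Hodge index theorem}
For K\"ahler classes $\beta_1,\ldots,\beta_{n-2}$, the form $q(x,y)=x\cap y\cap\beta_1\cap\dots\cap\beta_{n-2}$ on real $(1,1)$-classes has exactly one positive eigenvalue; see \cite{DN06}. This yields the Khovanskii--Teissier inequalities, which pass to nef b-divisors by Theorem~\ref{thm:xia}(1),(2): for nef $\bA,\bB$, the numbers $e_k=\bA^k\cap\bB^{n-k}$ satisfy
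\begin{equation}\label{eq:KT}
e_j^{k-i}\geq e_i^{k-j}e_k^{j-i},\qquad0\leq i<j<k\leq n.
\end{equation}

\begin{lemma}\label{lem:hodge}
Let $\bT$ be a nef b-class of degree $n-2$, and $\eta$ a K\"ahler class on a modification. If $f\in\Car(X)$ and $-\ov\eta\leq\{f\}\leq\ov\eta$, then $\{f\}^2\cap\bT\leq\ov\eta^2\cap\bT$.
\end{lemma}
\begin{proof}
Work on a modification $Y$ on which $f$ and $\ov\eta$ are determined. The inequality is linear in $\bT_Y$, so we may replace $\bT_Y$ by the push-forward of a product $\beta_1\cap\dots\cap\beta_{n-2}$ of K\"ahler classes. Let $x,y$ be the pull-backs of $\{f\}_Y$ and $\eta$ to the manifold carrying the $\beta_i$. Then $y$ is nef, $q(y,y)>0$, and $y\pm x$ are pseudoeffective. Hence $|q(x,y)|\leq q(y,y)$, and
\[
q(x,x)\leq q(x,y)^2/q(y,y)\leq q(y,y).\qedhere
\]
\end{proof}

\section{The sphere of valuations}\label{sec:sphere}

\subsection{Semivaluations and Lelong numbers}
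As in \cite{MP24}, a \emph{semivaluation} on $X$ is a function $v$ from ideals to $[0,\infty]$ with
\[
v(\cO_X)=0,\qquad v(\fa\fb)=v(\fa)+v(\fb),\qquad v(\fa+\fb)=\min\bigl(v(\fa),v(\fb)\bigr).
\]
It is a \emph{valuation} if all its values are finite. Under pointwise convergence the semivaluations form a compact Hausdorff space $X^{\mathrm{na}}$. For projective $X$, this is the Berkovich analytification with respect to the trivial absolute value.

Suppose $v\not\equiv0$. Increasing sequences of ideals on the compact space $X$ are stationary, so there is a largest ideal on which $v$ is positive. It contains a product of powers of the ideals of the irreducible components of its zero set. By maximality it is the ideal $\cI_Z$ of an irreducible analytic set $Z\subsetneq X$, the \emph{center} $c(v)$. Thus $v(\fa)>0$ if and only if $\fa\subseteq\cI_{c(v)}$.

\begin{definition}
For an irreducible analytic set $\emptyset\neq Z\subsetneq X$, put
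\[
\bS_Z=\{v\in X^{\mathrm{na}}:c(v)=Z,\ v(\cI_Z)=1\}.
\]
We let $\bS(X)$ be the topological disjoint union of the $\bS_Z$.
\end{definition}

Each $\bS_Z$ is compact, being defined by the closed conditions $v(\cI_Z)=1$ and $v(\fa)=0$ for $\fa\not\subseteq\cI_Z$. If $Z$ is a divisor, then $\bS_Z=\{\ord_Z\}$. For a prime divisor $D$ over $X$ with image $Z$ in $X$, we put $b_D=\ord_D\cI_Z$ and $v_D=b_D^{-1}\ord_D\in\bS_Z$. Distinct divisors give distinct points, by Lemma~\ref{lem:car}(1).

We normalize $\mathrm{dd}^c\log|z|^2=[z=0]$. The multiplier ideal $\cI(T)$ consists of the germs $g$ with $|g|^2e^{-\varphi}$ integrable, where $\varphi$ is a local potential of $T$. The relation $T\preceq_{\cI}T'$ means $\cI(\lambda T)\subseteq\cI(\lambda T')$ for all $\lambda>0$. For $c\in\Q_{>0}$, we say that $T$ has \emph{type} $\fa^c$ if $\varphi=c\log\sum|g_i|^2+O(1)$ for local generators $g_i$ of $\fa$. By the usual gluing with a partition of unity, $C\{\omega\}$ contains a current of type $\fa$ when $C$ is large.

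In the spirit of \cite{BFJ08}, we define the Lelong number of $T$ at $v\in X^{\mathrm{na}}$ by
\[
v(T)=\sup_{\lambda>0}\lambda^{-1}v\bigl(\cI(\lambda T)\bigr).
\]
It is lower semicontinuous in $v$, homogeneous in $v$ and in $T$, and unchanged when a K\"ahler form is added to $T$. If $T\preceq_{\cI}T'$, then $v(T)\geq v(T')$. We also have $\ord_D(T)=\nu(T,D)$, since $\lambda\nu(T,D)-\ord_D\cI(\lambda T)$ lies between $0$ and the log discrepancy of $D$; see \cite{BFJ08} and \cite[Appendix~B]{BBJ21}.

\begin{lemma}\label{lem:lelong}
\leavevmode
\begin{enumerate}
\item If $T$ has type $\fa^c$, then $v(T)=cv(\fa)$ for all $v\in X^{\mathrm{na}}$, and $\bD(T)=\ov{\{T\}}-\{cf_\fa\}$ is nef Cartier.
\item If $f_\fa\geq f_\fb$, then $v(\fa)\geq v(\fb)$ for all $v\in X^{\mathrm{na}}$.
\item For a K\"ahler current $T$, there are currents $T_j\in\{T\}$ of type $\fa_j^{c_j}$ such that $v(T_j)$ increases to $v(T)$ for all $v\in X^{\mathrm{na}}$, and $\bD(T_j)$ decreases to $\bD(T)$.
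\end{enumerate}
\end{lemma}
\begin{proof}
(1) Skoda's theorem (see \cite{Dem12}) gives $\cI(\lambda T)\subseteq\fa^{\lfloor\lambda c\rfloor-n}$ for large $\lambda$, so $v(T)\geq cv(\fa)$. Subadditivity \cite{DEL00} gives $\fa^{\lceil k\lambda c\rceil}\subseteq\cI(k\lambda T)\subseteq\cI(\lambda T)^k$ for all integers $k>0$. Letting $k\to\infty$, we get $v(\cI(\lambda T))\leq\lambda cv(\fa)$. On a principalization of $\fa$, the current $\Reg\pi^*T$ has bounded potentials. This gives the claim on $\bD(T)$.

(2) Pulling back to a common principalization shows that a current of type $\fa$ is more singular than one of type $\fb$. Now apply (1).

(3) Take a quasi-equisingular approximation $(T_j)$ of $T$ in its class (\cite{DPS01}; see \cite[\S2.1]{XiaII}). The $T_j$ have analytic singularities and their potentials decrease to a potential of $T$. Moreover, for $\lambda'>\lambda>0$ we have $\cI(\lambda'T_j)\subseteq\cI(\lambda T)$ when $j$ is large. So $v(T_j)$ increases, and its limit lies between $v(\cI(\lambda T))/\lambda'$ and $v(T)$ for all $\lambda'>\lambda>0$. The limit is therefore $v(T)$. In particular $\nu(T_j,D)$ increases to $\nu(T,D)$ for every $D$, and monotone convergence in the definition of $\bD(T_j)_Y$ finishes the proof.
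\end{proof}

If $f=m^{-1}(f_\fa-f_\fb)$ with $v(\fa),v(\fb)<\infty$, we put $v(f)=m^{-1}(v(\fa)-v(\fb))$. By (2), this does not depend on the choice of such a presentation, and $v(f)\geq0$ if $f\geq0$. Where defined, $v(f)$ is linear in $f$. It commutes with minima by \eqref{eq:min}.

\subsection{Admissible measures}
A \emph{positive Radon measure} $\mu$ on $\bS(X)$ is a family of finite positive Radon measures on the compact sets $\bS_Z$. Integrals are sums over $Z$, and a set is null if it is null in each $\bS_Z$. We call $\mu$ \emph{admissible} if $\int v(\fa)\dd\mu<\infty$ for every ideal $\fa$.

We use the following consequence of inner regularity twice: for a finite Radon measure, any union of open sets is covered, up to a null set, by countably many of them.

\begin{proposition}\label{prop:val}
If $\mu$ is admissible, then $\mu$-almost every $v$ is a valuation.
\end{proposition}
\begin{proof}
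Each set $\{v(\fa)=\infty\}$ is null, but there are uncountably many of them. The ideals $\fa_t$ are parametrized by the Douady space $H$ of $X$ with the point $[X]$ removed. This space has a countable topology \cite{Fuj79}. It is thus enough to fix $Z$ and a compact set $K\subseteq H$, and to show that almost every $v\in\bS_Z$ is finite on all $\fa_t$ with $t\in K$.

Choose a countable set $Q\subseteq K$ such that, for every integer $k>0$, the unions of the open sets $\{v\in\bS_Z:v(\fa_t)>k\}$ over $t\in K$ and over $t\in Q$ differ by a null set. Discard these null sets, and also the sets $\{v(\fa_t)=\infty\}$ for $t\in Q$. Suppose that a remaining $v$ has $v(\fa_s)=\infty$ for some $s\in K$. Then for each $k$ there is $t_k\in Q$ with $k<v(\fa_{t_k})<\infty$.

Let $\fb_k$ be the largest ideal with $v(\fb_k)>k$, and put
\[
H_k=\{t\in H:v(\fa_t)>k\}=\{t\in H:\fa_t\subseteq\fb_k\}.
\]
This is a closed analytic set. Indeed, for $t$ near a given point, finitely many local generators $g(x,t)$ of the ideal of the universal family generate $\fa_t$ on a finite open cover of $X$. By Krull's theorem, $\fa_t\subseteq\fb_k$ means that $g(\cdot,t)\in\fb_{k,x}+\mathfrak m_x^N$ for all such $g$ and all $x,N$. These conditions are linear in the Taylor coefficients of $g(\cdot,t)$, so they are holomorphic equations in $t$.

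The decreasing sequence $(H_k\cap K)_k$ is therefore stationary. For large $k$ we get $t_k\in\bigcap_lH_l$, which contradicts $v(\fa_{t_k})<\infty$.
\end{proof}

A $\Q$-linear map $\ell\colon\Car(X)\to\R$ is a \emph{positive form} if $\ell(f)\geq0$ for $f\geq0$. An admissible measure defines the positive form $\ell_\mu(f)=\int v(f)\dd\mu$. We put
\[
\mu[D]=b_D^{-1}\mu(\{v_D\}),
\]
so that the atom at $v_D$ contributes $f(D)\mu[D]$ to $\ell_\mu(f)$.

For an ideal $\fa\neq\cO_X$, the \emph{link} of $\fa$ is the compact set $L_\fa=\{v\in X^{\mathrm{na}}:v(\fa)=1\}$. We denote by $\mu^\fa$ the image of the finite measure $v(\fa)\mu$ under the continuous map $v\mapsto v/v(\fa)$ from $\{0<v(\fa)<\infty\}$ to $L_\fa$. It is a Radon measure.

\begin{proposition}\label{prop:riesz}
The map $\mu\mapsto\ell_\mu$ is a bijection from admissible measures onto positive forms. We have
\begin{equation}\label{eq:atom}
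\mu[D]=\inf\bigl\{\ell_\mu(h):h\in\Car(X),\ h\geq0,\ h(D)\geq1\bigr\}.
\end{equation}
If a net $\ell_{\mu_i}$ converges pointwise to $\ell_\mu$, then $\mu_i^\fa\to\mu^\fa$ weakly on every link.
\end{proposition}
\begin{proof}
Fix a positive form $\ell$.

\textbf{Step 1}. We construct a measure $\lambda_\fa$ on each link.

Let $C_\fa\subseteq\Car(X)$ be the span of the $f_\fb$ such that $\fb$ contains a power of $\fa$. Each $f\in C_\fa$ gives a continuous function $\hat f(v)=v(f)$ on $L_\fa$. If $\hat f\geq0$, then $f\geq0$: for each $D$, either a multiple of $\ord_D$ lies in $L_\fa$, or $\ord_D\fa=0$ and $f(D)=0$. As $\hat f_\fa=1$, it follows that $|\ell(f)|\leq\ell(f_\fa)\sup|\hat f|$.

The functions $\hat f$ form a $\Q$-vector space which contains $1$ and is stable under minima. They separate points, because $v(\fb+\fa^k)=\min(v(\fb),k)$ on $L_\fa$ for every ideal $\fb$. By the lattice version of the Stone--Weierstrass theorem, they are dense in $C^0(L_\fa)$. So there is a unique positive Radon measure $\lambda_\fa$ on $L_\fa$ with $\int\hat f\dd\lambda_\fa=\ell(f)$ for all $f\in C_\fa$.

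\textbf{Step 2}. We compare two links.

Let $\fa\subseteq\fb\neq\cO_X$, and define $r(v)=v/v(\fb)\in L_\fb$ on the open subset $\{v(\fb)>0\}$ of $L_\fa$. We have $C_\fb\subseteq C_\fa$, and $v(f)=0$ if $f\in C_\fb$ and $v(\fb)=0$. The uniqueness in Step~1 gives
\begin{equation}\label{eq:change}
\lambda_\fb=r_*\bigl(v(\fb)\lambda_\fa\bigr).
\end{equation}

\textbf{Step 3}. We show that $\lambda_\fa$ is carried by countably many of the sets $\{c(v)=Z\}$.

Fix $d\leq n-1$. The set $\{v\in L_\fa:\dim c(v)\leq d\}$ is the union of the open sets $\{v(\cI_Z)>0\}$, with $Z$ irreducible of dimension at most $d$. Countably many of them, say those given by $Z_1,Z_2,\ldots$, cover it up to a null set. If $\dim c(v)=d$ and $v(\cI_{Z_i})>0$, then $c(v)=Z_i$. Letting $d$ vary proves the claim.

\textbf{Step 4}. We prove existence.

The set $\bS_Z$ is closed in $L_{\cI_Z}$. Define $\mu$ on $\bS_Z$ as the restriction of $\lambda_{\cI_Z}$. If $\fa\subseteq\cI_Z$, apply \eqref{eq:change} with $\fb=\cI_Z$. Since $r(v)(\fa)=1/v(\cI_Z)$, we find
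\[
\int_{\bS_Z}v(\fa)\dd\mu=\lambda_\fa\bigl(\{c(v)=Z\}\bigr).
\]
If $\fa\not\subseteq\cI_Z$, both sides vanish. Summing over $Z$ and using Step~3, we get $\int v(\fa)\dd\mu=\lambda_\fa(L_\fa)=\ell(f_\fa)$. Thus $\mu$ is admissible, and $\ell_\mu=\ell$ by Lemma~\ref{lem:car}(1).

\textbf{Step 5}. We prove the remaining assertions.

Let $\mu$ be any admissible measure with $\ell_\mu=\ell$. Then $\int\hat f\dd\mu^\fa=\ell(f)$ for $f\in C_\fa$, so $\mu^\fa=\lambda_\fa$. Since $\mu$ and $\mu^{\cI_Z}$ agree on $\bS_Z$, the measure $\mu$ is unique. The assertion on nets follows from the density in Step~1 and the convergence of the total masses $\ell_{\mu_i}(f_\fa)$.

The inequality $\leq$ in \eqref{eq:atom} is clear. For the converse, let $\fa$ be the ideal of the center of $v_D$, and let $\epsilon>0$. By outer regularity, Urysohn's lemma and density, there is $f\in C_\fa$ with $\hat f\geq0$, $\hat f(v_D)\geq1$ and $\ell(f)\leq\mu(\{v_D\})+\epsilon$. Take $h=f/b_D$.
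\end{proof}

\section{Exact monotonicity theorem}

\subsection{The area measure}
A \emph{positive Radon measure $\cS$ with values in $\bDiv^{p+1}(X)$} assigns a b-class to each Borel subset of each $\bS_Z$, in such a way that $\cS\cdot\xi$ is a positive Radon measure for every test class $\xi$ of degree $n-p-1$. Integrability, integrals and null sets are understood after pairing with every such $\xi$. This makes sense because, by Poincar\'e duality, an additive and positively homogeneous real function of $\xi$ is the same as a b-class.

Let $\bT\in\bDiv^p(X)$ satisfy
\begin{equation}\label{eq:pos}
\{f\}\cap\bT\geq0\qquad\text{for all }f\in\Car(X)\text{ with }f\geq0.
\end{equation}
Every nef b-class has this property. For each test class $\xi$, Proposition~\ref{prop:riesz} represents the positive form $f\mapsto(\{f\}\cap\bT)\cdot\xi$ by an admissible measure. By uniqueness, this measure is additive and positively homogeneous in $\xi$ and in $\bT$. This justifies the next definition.

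\begin{definition}
The \emph{area measure} $\cS(\bT)$ is the unique positive Radon measure with values in $\bDiv^{p+1}(X)$ such that
\begin{equation}\label{eq:def}
\int_{\bS(X)}v(\fa)\dd\cS(\bT)=\{f_\fa\}\cap\bT\qquad\text{for every ideal }\fa.
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that, for every current $T$,
\begin{equation}\label{eq:main}
\ov{\{T\}}\cap\bT-\bD(T)\cap\bT=\int_{\bS(X)}v(T)\dd\cS(\bT).
\end{equation}
Adding $\omega$ to $T$ changes neither side, so we may assume that $T$ is a K\"ahler current. Take $T_j$ as in Lemma~\ref{lem:lelong}(3). By \eqref{eq:def} and Lemma~\ref{lem:lelong}(1), the identity holds for $T_j$. The left-hand side passes to the limit by Theorem~\ref{thm:xia}(1). The right-hand side does so by monotone convergence, after pairing with a test class.

This proves \eqref{eq:main}, hence the integrability of $v(T)$ and \eqref{eq:A}. Conversely, if $T$ has type $\fa$ and $T'$ is a K\"ahler form in the same class, then \eqref{eq:A} reads \eqref{eq:def}. This proves uniqueness. The last assertion is Proposition~\ref{prop:val}.
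\end{proof}

Applying \eqref{eq:main} on a modification $Y$, we get
\begin{equation}\label{eq:upper}
\bD(R)\cap\bT\leq\ov{\{R\}}\cap\bT
\end{equation}
for every current $R$ on $Y$ and every nef b-class $\bT$.

\subsection{Discrete approximations}
\begin{theorem}\label{thm:limit}
Let $\bD_1,\ldots,\bD_p$ be nef b-divisors and $\xi$ a test class of degree $n-p-1$. Put $\mu=\cS(\bD_1,\ldots,\bD_p)\cdot\xi$. For each modification $Y$ on which $\xi$ is defined, put
\[
\mu_Y=\sum_{D\subseteq Y}\bigl(\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle\cap\{D\}\cap\xi\bigr)\,b_D\,\delta_{v_D}.
\]
Then $\mu_Y^\fa\to\mu^\fa$ weakly on every link, and $\int v(T)\dd\mu_Y\to\int v(T)\dd\mu$ for every current $T$. In particular, for $\bT=\bD_1\cap\dots\cap\bD_p$ and cohomologous currents $T,T'$,
\[
\bigl(\bD(T')\cap\bT-\bD(T)\cap\bT\bigr)_X=\lim_{\pi\colon Y\to X}\sum_{D\subseteq Y}\bigl(\nu(T,D)-\nu(T',D)\bigr)\,\pi_*\bigl(\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle\cap\{D\}\bigr).
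\]
\end{theorem}
\begin{proof}
Put $\bT^Y=\bD(\bD_{1,Y})\cap\dots\cap\bD(\bD_{p,Y})$. By Theorem~\ref{thm:xia}, this net decreases to $\bT$, and $(\bT^Y)_Y=\langle\bD_{1,Y}\cdots\bD_{p,Y}\rangle$. In particular $\mu_Y$ is positive. It is admissible, since an ideal vanishes along only finitely many $D\subseteq Y$. If $f\in\Car(X)$ is a divisor on $Y$, then $\ell_{\mu_Y}(f)=(\{f\}\cap\bT^Y)\cdot\xi$. Hence $\ell_{\mu_Y}\to\ell_\mu$ pointwise, and Proposition~\ref{prop:riesz} gives the weak convergence.

Next, we may assume that $T$ is a K\"ahler current. With $T_j$ as in Lemma~\ref{lem:lelong}(3),
\[
\liminf_Y\int v(T)\dd\mu_Y\geq\sup_j\lim_Y\int v(T_j)\dd\mu_Y=\int v(T)\dd\mu.
\]
On the other hand, Siu's decomposition and \eqref{eq:upper} with $R=\Reg\pi^*T$ give
\[
\int v(T)\dd\mu_Y=\bigl(\pi^*\{T\}-\{R\}\bigr)\cap(\bT^Y)_Y\cap\xi\leq\bigl(\ov{\{T\}}\cap\bT^Y-\bD(T)\cap\bT^Y\bigr)\cdot\xi.
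\]
The right-hand side tends to $\int v(T)\dd\mu$, by Theorem~\ref{thm:xia}(1) and \eqref{eq:main}. The last formula now follows from \eqref{eq:A}.
\end{proof}

For a big class $\alpha$ on $Y$, one has $\langle\alpha^{n-1}\rangle\cap\{D\}=\vol_{Y|D}(\alpha)$ by \cite[Corollary~1.3]{Tos26}. So the sums in \eqref{eq:xia2} are integrals against the measures $\mu_Y$, and their limit measure is $\cS(\bD^{n-1})$.

\section{Atoms and restricted volumes}
We write $\cS(\bT)[D]=b_D^{-1}\cS(\bT)(\{v_D\})$. By \eqref{eq:atom}, for every test class $\xi$,
\begin{equation}\label{eq:atomT}
\cS(\bT)[D]\cdot\xi=\inf\bigl\{(\{h\}\cap\bT)\cdot\xi:h\in\Car(X),\ h\geq0,\ h(D)\geq1\bigr\}.
\end{equation}
Thus the b-class $\cS(\bT)[D]$ is unchanged when $X$ is replaced by a modification.

The key point is that singularities with zero Lelong number along $D$ cannot increase the atom at $D$.

\begin{lemma}\label{lem:kato}
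Let $\bT$ be a nef b-class of degree $n-2$, let $\bA$ be a nef Cartier b-divisor, and let $D$ be a prime divisor over $X$. Let $0\leq f_1\leq f_2\leq\cdots$ be elements of $\Car(X)$ such that $f_j(D)=0$ and $\bA_j=\bA-\{f_j\}$ is nef Cartier for all $j$. Put $\bD=\lim_j\bA_j$. Then
\[
\cS(\bD\cap\bT)[D]\leq\cS(\bA\cap\bT)[D].
\]
\end{lemma}
\begin{proof}
Fix $h\in\Car(X)$ with $h\geq0$ and $h(D)\geq1$. On a modification where $h$ is a divisor, choose a K\"ahler class $\eta$ such that $\eta-\{h\}$ is K\"ahler. Fix a rational number $\epsilon\in(0,1)$ and put
\[
m_j=\min(f_j,\epsilon h),\qquad g_j=h-\epsilon^{-1}m_j.
\]
Then $0\leq g_j\leq h$ and $g_j(D)=h(D)\geq1$. By \eqref{eq:atomT},
\begin{equation}\label{eq:k0}
\cS(\bD\cap\bT)[D]\leq\{g_j\}\cap\bD\cap\bT\qquad\text{for all }j.
\end{equation}

\textbf{Step 1}. We show that
\begin{equation}\label{eq:k1}
\{g_j\}\cap\bA_j\cap\bT\leq\{h\}\cap\bA\cap\bT+C\epsilon,\qquad C=\tfrac14\bigl(\ov\eta^2-\{h\}^2\bigr)\cap\bT.
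\end{equation}

We have $\min(f_j-m_j,\epsilon g_j)=0$. By Lemma~\ref{lem:car}(2),
\[
\{f_j\}\cap\{g_j\}=\{m_j\}\cap\{g_j\}=\epsilon\{h-g_j\}\cap\{g_j\}=\frac\epsilon4\Bigl(\{h\}^2-\{2g_j-h\}^2\Bigr).
\]
Since $|2g_j-h|\leq h$, Lemma~\ref{lem:hodge} applies to $2g_j-h$ and gives $\{f_j\}\cap\{g_j\}\cap\bT\geq-C\epsilon$. Moreover $\{g_j\}\cap\bA\cap\bT\leq\{h\}\cap\bA\cap\bT$, because $\bA\cap\bT$ is nef and $g_j\leq h$. Subtracting, we obtain \eqref{eq:k1}.

\textbf{Step 2}. We show that, for fixed $\epsilon$,
\begin{equation}\label{eq:k2}
\{g_j\}\cap\bD\cap\bT-\{g_j\}\cap\bA_j\cap\bT\longrightarrow0\qquad(j\to\infty).
\end{equation}

Put $\mathbb M=\bA+\ov\eta-\{\epsilon h\}$ and $\mathbb N_j=\bA+\ov\eta-\{m_j\}$. Both $\mathbb M$ and $\bA+\ov\eta-\{f_j\}$ are nef Cartier, so $\mathbb N_j$ is nef Cartier by Lemma~\ref{lem:car}(3). The sequence $(\mathbb N_j)$ decreases to a nef b-divisor $\mathbb N$. Since $\epsilon\{g_j\}=\mathbb N_j-\mathbb M$, the expression in \eqref{eq:k2}, multiplied by $\epsilon$, equals
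\[
\bigl(\mathbb N_j\cap\bD\cap\bT-\mathbb N_j\cap\bA_j\cap\bT\bigr)-\bigl(\mathbb M\cap\bD\cap\bT-\mathbb M\cap\bA_j\cap\bT\bigr).
\]
By Theorem~\ref{thm:xia}(1), the first two products tend to $\mathbb N\cap\bD\cap\bT$ and the last two to $\mathbb M\cap\bD\cap\bT$. This proves \eqref{eq:k2}.

Combining \eqref{eq:k0}, \eqref{eq:k1} and \eqref{eq:k2}, we get $\cS(\bD\cap\bT)[D]\leq\{h\}\cap\bA\cap\bT+C\epsilon$. The constant $C$ does not depend on $\epsilon$. Let $\epsilon\to0$, and then take the infimum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\bT=\bD_1\cap\dots\cap\bD_p$. We must show $\cS(\bT)[D]=\vol_{|D}(\bD_1,\ldots,\bD_p)$. It is enough to compare the components on all sufficiently high modifications, and we may rename any such modification $X$. In particular we assume $D\subseteq X$.

\textbf{Step 1}. We treat nef Cartier b-divisors. This includes the case $p=0$.

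We may assume that $\bD_i=\ov{\alpha_i}$ with $\alpha_i$ nef on $X$. For a test class $\xi$ on $X$, the projection formula gives
\[
(\{h\}\cap\bT)\cdot\xi=\sum_{E\subseteq X}h(E)\,\alpha_1\cap\dots\cap\alpha_p\cap\{E\}\cap\xi.
\]
The intersection numbers on the right are non-negative. So the infimum in \eqref{eq:atomT} is attained when $h$ is the divisor $D$, and Theorem~\ref{thm:xia}(5) gives the result.

\textbf{Step 2}. We prove one inequality in general.

Both sides are additive and positively homogeneous in each $\bD_i$. So we may replace $\bD_i$ by $\bD_i+\epsilon\ov\omega$ and let $\epsilon\to0$ at the end. By Theorem~\ref{thm:xia}(2), we then have $\bD_i=\bD(T_i)$ with $T_i$ a non-divisorial K\"ahler current. Lemma~\ref{lem:lelong} provides nef Cartier b-divisors
\[
\bD_i^j=\ov{\{T_i\}}-\{f_i^j\},\qquad0\leq f_i^1\leq f_i^2\leq\cdots,
\]
decreasing to $\bD_i$, with $f_i^j(E)\leq\nu(T_i,E)=0$ for every prime divisor $E\subseteq X$. In particular $(\bD_i^j)_X$ is independent of $j$. Put $\bT^j=\bD_1^j\cap\dots\cap\bD_p^j$. Step~1 and Theorem~\ref{thm:xia}(5) give
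\begin{equation}\label{eq:atomlim}
\lim_{j\to\infty}\cS(\bT^j)[D]_X=\vol_{X|D}(\bD_1,\ldots,\bD_p).
\end{equation}
For $h$ as in \eqref{eq:atomT} and a test class $\xi$ on $X$, we have $\cS(\bT^j)[D]\cdot\xi\leq(\{h\}\cap\bT^j)\cdot\xi$. Let $j\to\infty$ and then take the infimum over $h$. This shows that
\[
\Delta=\cS(\bT)[D]_X-\vol_{X|D}(\bD_1,\ldots,\bD_p)
\]
is a positive class.

\textbf{Step 3}. We show that $\Delta=0$.

Let $q=n-p-1$. By \eqref{eq:def}, we have $\cS(\bT)\cdot\{\omega\}^q=\cS(\ov\omega^q\cap\bT)$, and likewise for $\bT^j$. Fix $j$. We replace the factors $\bD_i$ of $\ov\omega^q\cap\bT$ by $\bD_i^j$, one at a time. At the $i$-th replacement we apply Lemma~\ref{lem:kato} to $\bA=\bD_i^j$, the sequence $(f_i^k-f_i^j)_{k\geq j}$, and the product of the other $n-2$ factors. After $p$ replacements we obtain
\[
\cS(\bT)[D]\cdot\{\omega\}^q\leq\cS(\bT^j)[D]\cdot\{\omega\}^q.
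\]
By \eqref{eq:atomlim}, this gives $\Delta\cap\{\omega\}^q\leq0$. Since $\Delta$ is positive, it vanishes.
\end{proof}

\section{The Minkowski problem}
In this section $n\geq2$, and we rescale $\omega$ so that $\int_X\omega^n=1$. The volume of $(1,1)$-classes is continuous, and positive exactly on the big cone \cite{Bou02}. By \cite[Corollary~1.2]{Tos26}, on every compact K\"ahler manifold it is $C^1$ on the big cone, with
\begin{equation}\label{eq:diff}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\vol(\alpha+t\beta)=n\langle\alpha^{n-1}\rangle\cap\beta.
\end{equation}

\subsection{Diskant's inequality}
For $a\geq1$ put $\sigma(a)=a-(a^n-1)^{1/n}$. This function is positive, continuous and decreasing, with $\sigma(1)=1$. The next lemma is the K\"ahler version of inequalities in \cite{BFJ09,DF22}. Its proof is that of \cite[Theorem~F]{BFJ09}.

\begin{lemma}\label{lem:diskant}
Let $\bA,\bB$ be nef b-divisors with $\bA^n=\bB^n=1$, and put $a=(\bA^{n-1}\cap\bB)^{1/(n-1)}$. Then $a\geq1$ and $\bA\geq\sigma(a)\bB$.
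\end{lemma}
\begin{proof}
The bound $a\geq1$ follows from \eqref{eq:KT}. Approximating by nef Cartier b-divisors and rescaling, we may assume that $\bA=\ov\alpha$ and $\bB=\ov\beta$ for nef classes $\alpha,\beta$ of volume $1$ on some modification. Let $s$ be the largest number such that $\alpha-s\beta$ is pseudoeffective. For $0\leq t<s$, the class $\alpha-t\beta$ is big. Put $\mathbb P_t=\bD(\alpha-t\beta)$ and
\[
e(t)=\mathbb P_t^{n-1}\cap\bB=\langle(\alpha-t\beta)^{n-1}\rangle\cap\beta.
\]
We have $\mathbb P_t+t\bB\leq\bA$. Expanding the power and using \eqref{eq:KT}, we get
\[
a^{n-1}\geq(\mathbb P_t+t\bB)^{n-1}\cap\bB\geq\bigl(e(t)^{1/(n-1)}+t\bigr)^{n-1}.
\]
So $s\leq a$ and $e(t)\leq(a-t)^{n-1}$. By \eqref{eq:diff},
\[
1=\vol\alpha=n\int_0^se(t)\dd t\leq a^n-(a-s)^n,
\]
which means $s\geq\sigma(a)$.
\end{proof}

\subsection{Existence and uniqueness}
For a modification $\pi\colon Y\to X$, each $\beta\in\HH^{1,1}(Y,\R)$ can be written uniquely as $\beta=\pi^*\pi_*\beta-\{G_\beta\}$, with $G_\beta$ a $\pi$-exceptional $\R$-divisor. Suppose that $\beta$ contains a K\"ahler form $\omega_Y$. Then $T=\pi_*\omega_Y$ is a non-divisorial current, and the support theorem gives
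\begin{equation}\label{eq:push}
\pi^*T=\omega_Y+[G_\beta].
\end{equation}
In particular $G_\beta\geq0$. We extend positive forms $\R$-linearly to $\R$-divisors.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textbf{Step 1}. We prove necessity and uniqueness.

Let $\bD$ be big and nef, with associated pair $(\gamma,\mu)$. Formula \eqref{eq:main} reads
\[
\int v(T)\dd\mu=\gamma\cap\{T\}-\bD(T)\cap\bD^{n-1}.
\]
Since $\bD([E])=0$, we get (M1). By Lemma~\ref{lem:diskant}, $\bD\geq s\ov\omega$ for some $s>0$. If $T$ is non-divisorial, then $\bD(T)\cap\bD^{n-1}\geq s^{n-1}\|T\|$, and we get (M2).

The pair $(\gamma,\mu)$ determines $\bD^{n-1}$, because $(\bD^{n-1})_Y\cap\beta=\gamma\cap\pi_*\beta-\ell_\mu(G_\beta)$. Suppose that $\bA^{n-1}=\bB^{n-1}$ with $\bA,\bB$ big and nef. By \eqref{eq:KT},
\[
\bB^n=\bB\cap\bA^{n-1}\geq(\bB^n)^{1/n}(\bA^n)^{(n-1)/n}.
\]
So $\bB^n\geq\bA^n$, and by symmetry the volumes are equal. Rescale them to $1$. Lemma~\ref{lem:diskant} then applies with $a=1$ and gives $\bA\geq\bB$. By symmetry $\bA=\bB$.

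\textbf{Step 2}. Assuming (M1) and (M2), we construct a b-class $\Gamma$ of degree $n-1$.

Every ideal is a product of ideals of prime divisors and an ideal $\fb$ whose zero set has codimension at least $2$. A current of type $\fb$ is non-divisorial. Hence $\mu$ is admissible, by (M1), (M2) and Lemma~\ref{lem:lelong}(1). Define
\[
\Gamma_Y\cap\beta=\gamma\cap\pi_*\beta-\ell_\mu(G_\beta),\qquad\beta\in\HH^{1,1}(Y,\R).
\]
The right-hand side does not change when $\beta$ is pulled back to a higher modification. So $\Gamma$ is a b-class, and $\Gamma_X=\gamma$. For a divisor $G$ on $Y$ we have $G_{\{G\}}=\pi^*\pi_*G-G$, and (M1) gives
\begin{equation}\label{eq:GammaG}
\Gamma_Y\cap\{G\}=\ell_\mu(G).
\end{equation}
Thus $\Gamma$ satisfies \eqref{eq:pos} and $\cS(\Gamma)=\mu$. It remains to solve $\bD^{n-1}=\Gamma$.

\textbf{Step 3}. We show that every modified nef class $\beta$ on $Y$ satisfies
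\begin{equation}\label{eq:coercive}
\Gamma_Y\cap\beta\geq c\,\pi_*\beta\cap\{\omega\}^{n-1}\geq c\,(\vol\beta)^{1/n}.
\end{equation}

The second inequality is \eqref{eq:KT} for $\bD(\beta)$ and $\ov\omega$. For the first, assume to begin with that $\beta$ is K\"ahler and $G_\beta$ is rational. Then $-G_\beta$ is $\pi$-ample. For $k$ large and divisible, the ideal $\fa=\pi_*\cO_Y(-kG_\beta)$ therefore satisfies $\fa\cO_Y=\cO_Y(-kG_\beta)$. The current $T$ in \eqref{eq:push} has type $\fa^{1/k}$, so $\int v(T)\dd\mu=\ell_\mu(G_\beta)$. The desired inequality is now (M2) for $T$. By density, it holds for all K\"ahler classes on all modifications.

A modified nef class on $Y$ is a limit of classes $g_*\beta'$, with $g\colon Y'\to Y$ a modification and $\beta'$ K\"ahler \cite{Bou04}. By \eqref{eq:push} applied to $g$, the class $g^*g_*\beta'-\beta'$ is that of an effective divisor. So \eqref{eq:GammaG} gives
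\[
\Gamma_Y\cap g_*\beta'\geq\Gamma_{Y'}\cap\beta'\geq c\,\pi_*g_*\beta'\cap\{\omega\}^{n-1},
\]
and \eqref{eq:coercive} follows.

\textbf{Step 4}. We solve the equation on each modification.

Let $m_Y$ be the infimum of $(\Gamma_Y\cap\beta)/(\vol\beta)^{1/n}$ over the big classes $\beta$ on $Y$. The modified nef class $\langle\beta\rangle$ has the same volume as $\beta$, and $\beta-\langle\beta\rangle$ is the class of an effective divisor \cite{Bou04}. By \eqref{eq:GammaG}, we may thus restrict the infimum to modified nef classes of volume $1$. Then $m_Y\geq c$ by \eqref{eq:coercive}.

Along a minimizing sequence, the pseudoeffective classes $\pi_*\beta$ are bounded by \eqref{eq:coercive}. Since $0\leq\beta\leq\pi^*\pi_*\beta$, the classes $\beta$ are bounded too. So the infimum is attained at a class $\beta_Y$ of volume $1$. The function $\Gamma_Y\cap\beta-m_Y(\vol\beta)^{1/n}$ is non-negative on the big cone and vanishes at $\beta_Y$. Differentiating with \eqref{eq:diff}, we get
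\[
\Gamma_Y=m_Y\langle\beta_Y^{n-1}\rangle.
\]
Thus $\bB^Y=\bD(\beta_Y)$ satisfies $(\bB^Y)^n=1$ and $((\bB^Y)^{n-1})_Y=\Gamma_Y/m_Y$.

\textbf{Step 5}. We pass to the limit.

Pulling back $\beta$ changes neither its volume nor its pairing with $\Gamma$. Hence $m_Y$ decreases to some $m\geq c$. Let $g\colon Z\to Y$ be a morphism of modifications. Applying \eqref{eq:upper} to a current with minimal singularities in $\beta_Y$, we find
\[
(\bB^Z)^{n-1}\cap\bB^Y\leq m_Z^{-1}\,\Gamma_Z\cap g^*\beta_Y=m_Y/m_Z\leq m_Y/m.
\]
By Lemma~\ref{lem:diskant}, $\bB^Z\geq s_Y\bB^Y$ with $s_Y=\sigma\bigl((m_Y/m)^{1/(n-1)}\bigr)$. It follows that $(\bB^Y)^{n-1}\cap\bB^Z\leq s_Y^{1-n}$, and the same lemma gives $\bB^Y\geq\sigma(1/s_Y)\bB^Z$. Put $t_Y=\min(s_Y,\sigma(1/s_Y))$. Then $t_Y\to1$, and
\[
t_Y\bB^Y\leq\bB^Z\leq t_Y^{-1}\bB^Y\qquad\text{whenever }Z\text{ dominates }Y.
\]
Taking $Y=X$ shows that each component of the net $(\bB^Z)_Z$ is bounded. By Tychonoff's theorem the net has a cluster point $\bB$. It is nef, and $t_Y\bB^Y\leq\bB\leq t_Y^{-1}\bB^Y$ for all $Y$. In particular $\bB$ is big. If $Y$ dominates a fixed modification $W$, the monotonicity of the product gives
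\[
t_Y^{n-1}\,\Gamma_W/m_Y\leq(\bB^{n-1})_W\leq t_Y^{1-n}\,\Gamma_W/m_Y.
\]
In the limit, $\bB^{n-1}=\Gamma/m$. So $\bD=m^{1/(n-1)}\bB$ is the required b-divisor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Necessity is part of Theorem~\ref{thm:A}. Conversely, let $\mu'$ be a positive Radon measure on $\bS'(X)$ that integrates all Lelong numbers. We claim that $\int v(T)\dd\mu'\leq C\|T\|$ for some constant $C\geq0$. Otherwise there are currents $T_j$ with $\|T_j\|=1$ and $\int v(T_j)\dd\mu'\geq4^j$. The current $T=\sum_j2^{-j}T_j$ satisfies $v(T)\geq2^{-j}v(T_j)$ for every $j$, so $v(T)$ would not be integrable.

Put $\gamma=(C+1)\{\omega\}^{n-1}$ and
\[
\mu=\mu'+\sum_{E\subseteq X}\Bigl(\gamma\cap\{E\}-\int v([E])\dd\mu'\Bigr)\delta_{\ord_E}.
\]
The coefficients are positive, and (M1) holds by construction. The added atoms do not contribute to $\int v(T)\dd\mu$ when $T$ is non-divisorial, so (M2) holds with $c=1$. Now apply Theorem~\ref{thm:C}.
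\end{proof}

\section{Examples}
The first example shows that \eqref{eq:xia1} can miss the entire loss of mass, and that quasi-monomial valuations do not account for it either.

\begin{example}\label{ex:skeleton}
Let $X$ be a surface and $x\in X$. There are infinitely singular valuations $w$ of $\cO_{X,x}$ with $w(\mathfrak m_x)=1$ and finite skewness $a$ \cite[Appendix~A]{FJ04}. Such a $w$ is not quasi-monomial, and $w\leq a\ord_x$. So $w(T)\leq a\,\nu(T,x)<\infty$ for every current $T$. By Corollary~\ref{cor:free}, there is a big and nef b-divisor $\bD$ whose area measure restricts to $\delta_w$ on $\bS'(X)$.

Let $T$ have type $\mathfrak m_x$, and let $T'$ be a K\"ahler form in the same class. By Theorem~\ref{thm:A},
\[
\bD(T')\cap\bD-\bD(T)\cap\bD=w(\mathfrak m_x)=1.
\]
By Theorem~\ref{thm:B}, $\vol_{|D}(\bD)=0$ for every $D$ centered at $x$. So the right-hand side of \eqref{eq:xia1} is $0$.
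\end{example}

Xia asks in \cite[\S5]{XiaII} whether
\[
\vol_{X|D}(\alpha_1,\ldots,\alpha_{n-1})=\langle\alpha_1\cdots\alpha_{n-1}\rangle\cap\{D\}
\]
for a prime divisor $D\subseteq X$. Suppose that the $\alpha_i$ are big and that $D$ is not contained in their non-K\"ahler loci. The left-hand side is then $\vol_{X|D}(\bD(\alpha_1),\ldots,\bD(\alpha_{n-1}))$ by \cite[\S4.2]{XiaII}. Theorems~\ref{thm:A} and~\ref{thm:B} give
\[
\langle\alpha_1\cdots\alpha_{n-1}\rangle\cap\{D\}-\vol_{X|D}(\alpha_1,\ldots,\alpha_{n-1})=\int_{\bS'(X)}v([D])\dd\cS\bigl(\bD(\alpha_1),\ldots,\bD(\alpha_{n-1})\bigr).
\]
This integral can be positive.

\begin{example}\label{ex:mixed}
Let $X$ be the blow-up of $\mathbb P^3$ at two points, with hyperplane class $H$ and exceptional divisors $E_1,E_2$. Let $C$ be the strict transform of the line through the two points. Its normal bundle is $\cO(-1)^{\oplus2}$. Let $\pi\colon Y\to X$ be the blow-up of $C$, with exceptional divisor $F\cong\mathbb P^1\times\mathbb P^1$. Consider the big class
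\[
\beta=3H-2E_1-2E_2=H+2(H-E_1-E_2).
\]
The class
\[
\pi^*\beta-F=\pi^*(H-E_1)+\pi^*(H-E_2)+\bigl(\pi^*(H-E_1-E_2)-F\bigr)
\]
is a sum of basepoint free classes. Hence $\langle\pi^*\beta\rangle=\pi^*\beta-tF$ with $t\leq1$. This class has degree $t-1$ on the rulings of $F$ that map onto $C$. Its restriction to $F$ is pseudoeffective \cite{Bou04}, so $t=1$. Thus $\bD(\beta)=\ov{\pi^*\beta-F}$.

Let $D\subseteq X$ be the strict transform of a general plane containing the line. Its strict transform on $Y$ is $\pi^*D-F$. Since $H\cap\beta\cap D=3$ and $\pi^*H\cap F^2=-1$, we obtain
\begin{align*}
\langle H\cdot\beta\rangle\cap\{D\}&=\pi^*H\cap(\pi^*\beta-F)\cap\pi^*D=3,\\
\vol_{X|D}(H,\beta)&=\pi^*H\cap(\pi^*\beta-F)\cap(\pi^*D-F)=2.
\end{align*}
The difference is the atom of the mixed area measure at $v_F$.
\end{example}

\end{document}
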